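\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathcal{S}^{n-1}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\Lm}{\mathcal{L}^{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Mat}{\R^{n\times n}}
\newcommand{\Skew}{\R^{n\times n}_{\mathrm{skew}}}
\newcommand{\Sym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\PA}{\mathrm{PA}_0^L(Q_\eta)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
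\newtheorem{example}[theorem]{Example}

\title[A short proof for $\BV$- and $\BD$-ellipticity]{A short proof of the
characterization of $\BV$- and $\BD$-ellipticity for positively
$1$-homogeneous surface densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engl, Kreisbeck \& Morandotti showed that a surface energy density that is
positively $1$-homogeneous in the jump is $\BV$-elliptic exactly when it is
biconvex, and $\BD$-elliptic exactly when it is symmetric biconvex. We prove
both theorems by one short, self-contained argument, which allows the gradients
of the test functions to lie in any given linear space of matrices. The
elementary jump is replaced by a steep ramp, and sawtooth functions cancel the
gradient of the ramp modulo that space. Symmetry, continuity and convexity in
the normal need not be established beforehand, and no relaxation theorem is
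used.

\medskip
\noindent\textsc{MSC (2020):} 49J45, secondary: 26B25, 49Q20

\noindent\textsc{Keywords:} surface energy, $\BV$-ellipticity,
$\BD$-ellipticity, biconvexity

\medskip
\end{abstract}

\maketitle

\section{Introduction}

Variational models for fracture and for structured deformations assign to a
discontinuous function $u$ a surface energy
\begin{equation}\label{eq:energy}
  E(u)\coloneqq\int_{J_u} f([u],\nu_u)\dd\Hm ,
\end{equation}
where $[u]$ is the jump of $u$ across its jump set $J_u$ and $\nu_u$ is the
normal. The densities $f\colon\R^n\times\Sph\to[0,\infty)$ considered here are
even and positively $1$-homogeneous in the jump, that is,
\begin{equation}\label{eq:H}
  f(-\lambda,-\eta)=f(\lambda,\eta)\quad\text{and}\quad
  f(\alpha\lambda,\eta)=\alpha f(\lambda,\eta)
\end{equation}
for all $\lambda\in\R^n$, $\eta\in\Sph$ and $\alpha>0$. No regularity or growth
condition is imposed.

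In their study of lower semicontinuity, Ambrosio \& Braides \cite{AmB90}
introduced \emph{$\BV$-ellipticity}: no piecewise constant perturbation with
compact support should lower the energy of a flat interface; see also
\cite[Section~5.3]{AFP00}. They gave a sufficient condition,
\emph{biconvexity}, which means that
\[
  f(\lambda,\eta)=\Phi(\lambda\otimes\eta)\quad\text{on }\R^n\times\Sph
\]
for some convex, positively $1$-homogeneous $\Phi\colon\Mat\to[0,\infty)$, and
they conjectured its necessity. Under \eqref{eq:H}, Engl, Kreisbeck \&
Morandotti \cite[Theorem~1.1]{EKM26} derived the necessity from a relaxation
theorem of \v{S}ilhav\'y \cite{Sil17}.

\begin{theorem}[Characterization of $\BV$-ellipticity]\label{theo:BV}
A density satisfying \eqref{eq:H} is $\BV$-elliptic if and only if it is
biconvex.
\end{theorem}

Admitting piecewise rigid perturbations leads to the stronger notion of
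\emph{$\BD$-ellipticity}, due to Friedrich, Perugini \& Solombrino
\cite{FPS21}. The matching convexity condition is \emph{symmetric biconvexity}:
\[
  f(\lambda,\eta)=\Psi(\lambda\odot\eta)\quad\text{on }\R^n\times\Sph
\]
for some convex, positively $1$-homogeneous $\Psi\colon\Sym\to[0,\infty)$,
where $\lambda\odot\eta$ is the symmetric part of $\lambda\otimes\eta$. Its
sufficiency was shown in \cite[Proposition~4.10]{FPS21} for $\Psi$ vanishing
only at the origin. The full equivalence is \cite[Theorem~1.2]{EKM26}.

\begin{theorem}[Characterization of $\BD$-ellipticity]\label{theo:BD}
A density satisfying \eqref{eq:H} is $\BD$-elliptic if and only if it is
symmetric biconvex.
\end{theorem}

The proof of Theorem~\ref{theo:BD} in \cite{EKM26}, the only one known to us,
uses four families of test functions. A thin box gives subadditivity in the
jump. A row of triangles gives convexity in the normal, and with it continuity
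and linear growth. The longest step uses finely sliced triangular prisms
carrying large infinitesimal rotations to show that the two arguments of $f$
can be exchanged. Finally, a variant of \v{S}ilhav\'y's staircase compares
$f(\lambda,\eta)$ with the rank-one decompositions of $\lambda\odot\eta$.

We give a proof without the second and third constructions, and it yields
Theorem~\ref{theo:BV} at the same time. It rests on two observations.

The first is that one should decompose $\lambda\otimes\eta$ \emph{modulo} the
space $L$ of admissible gradients, which is $\{0\}$ for $\BV$ and $\Skew$ for
$\BD$. The cheapest such decomposition defines a convex function that lies
below $f$ by definition. Necessity in both theorems then reduces to the single
implication
\begin{equation}\label{eq:key}
  \lambda\otimes\eta-\sum_{i=1}^m\lambda_i\otimes\eta_i\in L
  \quad\Longrightarrow\quad
  f(\lambda,\eta)\le\sum_{i=1}^m f(\lambda_i,\eta_i).
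\end{equation}
The symmetry of $\BD$-elliptic densities is contained in the case $m=1$.

The second is that the test function for \eqref{eq:key} can be written as a sum
of one ramp and $m$ sawtooth functions, whose energies may be estimated one at
a time. Each summand is a scalar function times a fixed vector, and its jump
set has finitely many normals. Only finitely many values of $f$ therefore enter
the estimates, so no uniform bound on $f$ is needed.

The remaining ingredients are known. Added up, our test function is the
staircase of \cite[Lemma~6.2]{Sil17} plus a linear map, and one particular
skew-symmetric map is already added in \cite[Lemma~4.5]{EKM26}. Trading a
gradient for many small jumps is a basic device in the theory of structured
deformations \cite{DPO93}. The thin-box test is classical, see
\cite[Theorem~5.11]{AFP00} and \cite[Proposition~3.3]{EKM26}, and so is the
proof of sufficiency by the Gauss--Green formula and convexity
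\cite{AmB90,FPS21,EKM26}. Piecewise affine functions with gradients in a
prescribed set $L$ appear, for instance, in \cite{DoF23}. For area integrands,
an analogous equivalence between ellipticity and convexity is due to Burago \&
Ivanov \cite{BuI04}; see also \cite{DLY24}. The proofs below rely only on
textbook facts about $\BV$-functions and convex functions.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes the notation and recalls two standard facts.
Section~\ref{sec:L} contains the whole argument, for an arbitrary subspace $L$.
In Section~\ref{sec:BVBD} we read off Theorems~\ref{theo:BV}
and~\ref{theo:BD}, together with the more detailed versions stated in
\cite{EKM26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $n\ge1$. We write $a\otimes b$ for the matrix with entries $a_ib_j$, $A:B$
for the Euclidean scalar product of matrices, and $\lfloor t\rfloor$ for the
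largest integer not exceeding $t$. For each $\eta\in\Sph$ we fix an orthonormal
basis $\eta,\zeta_1,\dots,\zeta_{n-1}$ of $\R^n$ and set
\[
  Q_\eta\coloneqq\big\{x\in\R^n: |x\cdot\eta|<\tfrac12,\
  |x\cdot\zeta_j|<\tfrac12\text{ for all }j\big\},\qquad
  u_{\lambda,\eta}\coloneqq\lambda\one_{\{x\cdot\eta\ge0\}} .
\]
For $\SBV$-functions and Caccioppoli partitions we follow \cite{AFP00}. In
particular, $\nabla u$ is the approximate gradient and $[u]=u^+-u^-$, where
$u^+$ is the trace on the side to which $\nu_u$ points. The energy
\eqref{eq:energy} is always taken in $Q_\eta$. Since $f$ is even, it does not
depend on the orientation of $J_u$.

We call a function on $Q_\eta$ \emph{polyhedral} if finitely many hyperplanes
cut $Q_\eta$ into cells on each of which it is affine. Such functions form a
linear subspace of $\SBV$.

All our perturbations take place in the thin box
\[
  B_k\coloneqq\big\{x\in\R^n: 0<x\cdot\eta<\tfrac1k,\
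  |x\cdot\zeta_j|<\tfrac12-\tfrac1k\text{ for all }j\big\}\Subset Q_\eta,
  \qquad k\ge3 .
\]
Its \emph{bottom} and \emph{top} are the faces in $\{x\cdot\eta=0\}$ and
$\{x\cdot\eta=\frac1k\}$; both have area $(1-\frac2k)^{n-1}\le1$. The
\emph{rim} $R_k$ consists of the other $2(n-1)$ faces, each of area at most
$\frac1k$, and of the part of $Q_\eta\cap\{x\cdot\eta=0\}$ outside the bottom,
which has area at most $\frac{2(n-1)}k$. Thus
\begin{equation}\label{eq:box}
  \Lm(B_k)\le\frac1k,\qquad \Hm(\partial B_k)\le 2n,\qquad
  \Hm(R_k)\le\frac{4n}{k}.
\end{equation}

\subsection{Auxiliary results}

\begin{lemma}[Gauss--Green formula]\label{lem:GG}
Let $d\ge1$, $\lambda\in\R^d$ and $u=u_{\lambda,\eta}+\varphi$, where
$\varphi\in\SBV(Q_\eta;\R^d)$ has zero trace on $\partial Q_\eta$. Then
\[
  \int_{J_u}[u]\otimes\nu_u\dd\Hm
  =\lambda\otimes\eta-\int_{Q_\eta}\nabla\varphi\dd x .
\]
\end{lemma}

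\begin{proof}
By the trace theorem \cite[Section~5.3, Theorem~1]{EvG92}, we have
$D\varphi(Q_\eta)=\int_{\partial Q_\eta}\varphi\otimes\nu\dd\Hm=0$, with $\nu$
the outer normal. Hence $Du(Q_\eta)=\lambda\otimes\eta$. Now split $Du$ into
its absolutely continuous part and its jump part.
\end{proof}

\begin{lemma}[Jensen's inequality]\label{lem:Jensen}
If $\Phi\colon\Mat\to[0,\infty)$ is convex and positively $1$-homogeneous, then
$\Phi(\int G\dd\mu)\le\int\Phi(G)\dd\mu$ for every positive measure $\mu$ and
every $\mu$-integrable $G$ with values in $\Mat$.
\end{lemma}

\begin{proof}
Let $A$ be a subgradient of $\Phi$ at $M=\int G\dd\mu$. By homogeneity,
$A:M=\Phi(M)$ and $A:F\le\Phi(F)$ for all $F$. Take $F=G$ and integrate.
\end{proof}

\section{$L$-ellipticity and related notions}\label{sec:L}

Throughout this section, $L$ is a linear subspace of $\Mat$ and
$f\colon\R^n\times\Sph\to[0,\infty)$ satisfies \eqref{eq:H}.

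\subsection{Basic definitions and properties}
Let $\PA$ be the set of all $\varphi\in\SBV(Q_\eta;\R^n)$ that have compact
support in $Q_\eta$ and are of the form
\[
  \varphi(x)=\sum_{j\in\N}(A_jx+b_j)\one_{P_j}(x),\qquad A_j\in L,\ b_j\in\R^n,
\]
for a Caccioppoli partition $(P_j)_j$ of $Q_\eta$. It contains every compactly
supported polyhedral function whose gradient takes values in $L$.

\begin{definition}[$L$-ellipticity]\label{def:elliptic}
The density $f$ is \emph{$L$-elliptic} if, for all
$(\lambda,\eta)\in\R^n\times\Sph$ and $\varphi\in\PA$,
\begin{equation}\label{eq:elliptic}
  f(\lambda,\eta)\le E(u_{\lambda,\eta}+\varphi).
\end{equation}
For $L=\{0\}$ it is called \emph{$\BV$-elliptic}, and for $L=\Skew$ it is
called \emph{$\BD$-elliptic}.
\end{definition}

These two cases are \cite[Definitions~3.1 and~4.1]{EKM26}.

By \eqref{eq:H}, we have $f(0,\nu)=0$, and $f(ta,\nu)=|t|f(a,-\nu)$ for $t<0$.
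Hence, for fixed $\eta\in\Sph$ and $a\in\R^n$,
\begin{equation}\label{eq:Ca}
  f(ta,\nu)\le C_a|t|\qquad\text{for all }t\in\R
  \text{ and }\nu\in\{\pm\eta,\pm\zeta_1,\dots,\pm\zeta_{n-1}\},
\end{equation}
where $C_a$ is the largest of the $2n$ numbers $f(a,\nu)$. This covers all
normals to $\partial B_k$ and $R_k$, and it is the only bound on $f$ that we
use.

\begin{lemma}[Subadditivity]\label{lem:subadditive}
If $f$ is $L$-elliptic, then $E(v+w)\le E(v)+E(w)$ for all polyhedral
$v,w\colon Q_\eta\to\R^n$.
\end{lemma}

\begin{proof}
Let $a,b\in\R^n$. The function $u_{a+b,\eta}-b\one_{B_k}$ jumps by $a$ across
the bottom of $B_k$ and by $b$ across the top, both in direction $\eta$. Its
other jumps lie on $R_k$ and equal $b$ or $a+b$ up to sign. So
\eqref{eq:elliptic}, \eqref{eq:Ca} and \eqref{eq:box} give
\[
  f(a+b,\eta)\le f(a,\eta)+f(b,\eta)+\frac{4n}{k}(C_b+C_{a+b}).
\]
Letting $k\to\infty$ shows that $f(\cdot,\eta)$ is subadditive, for every
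$\eta\in\Sph$. Now cover $J_v\cup J_w$ by finitely many hyperplanes and fix a
normal $\nu$ on each. On them, $f([v+w],\nu)\le f([v],\nu)+f([w],\nu)$.
Integrating and using $f(0,\nu)=0$ proves the claim.
\end{proof}

\begin{remark}
No question of measurability arises. The energy of the test function in the
last proof is a finite sum. From then on, each $f(\cdot,\nu)$ is known to be
convex, hence continuous, so $E$ is well defined on polyhedral functions. We
apply ellipticity to no other functions.
\end{remark}

\subsection{Characterization result}

\begin{proposition}\label{prop:key}
If $f$ is $L$-elliptic, then \eqref{eq:key} holds for all $m\in\N$ and all
$(\lambda,\eta)$, $(\lambda_1,\eta_1),\dots,(\lambda_m,\eta_m)$ in
$\R^n\times\Sph$.
\end{proposition}

\begin{proof}
\textit{Step 1: A ramp.}
Let $r_k(x)\coloneqq k(x\cdot\eta)\lambda$ in $B_k$ and
$r_k\coloneqq u_{\lambda,\eta}$ in $Q_\eta\setminus B_k$. This function does
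not jump across the bottom or the top of $B_k$. Its jumps lie on $R_k$ and have
the form $t\lambda$ with $|t|\le1$. By \eqref{eq:Ca} and \eqref{eq:box},
\begin{equation}\label{eq:ramp}
  E(r_k)\le\frac{4n}{k}\,C_\lambda .
\end{equation}

\textit{Step 2: Sawtooth functions.}
For $i=1,\dots,m$, define the scalar polyhedral function
\[
  s_k^i(x)\coloneqq\frac1k\big(\lfloor k^2x\cdot\eta_i\rfloor
  -k^2x\cdot\eta_i\big)\one_{B_k}(x).
\]
Then $|s_k^i|\le\frac1k$ and $\nabla s_k^i=-k\eta_i\one_{B_k}$. Across
$H_k^i\coloneqq\{x\in B_k:k^2x\cdot\eta_i\in\Z\}$, it jumps by $\frac1k$ in
direction $\eta_i$. Its other jumps lie on $\partial B_k$ and have size at most
$\frac1k$. We apply Lemma~\ref{lem:GG} to $u=\varphi=s_k^i$ and take the scalar
product with $\eta_i$. With \eqref{eq:box}, this gives
\[
  \frac1k\Hm(H_k^i)\le k\Lm(B_k)+\frac1k\Hm(\partial B_k)\le1+\frac{2n}k .
\]
Using homogeneity on $H_k^i$ and \eqref{eq:Ca} on $\partial B_k$, we obtain
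\begin{equation}\label{eq:saw}
  E(\lambda_is_k^i)\le\Big(1+\frac{2n}k\Big)f(\lambda_i,\eta_i)
  +\frac{2n}k\,C_{\lambda_i}.
\end{equation}

\textit{Step 3: Their sum.}
The polyhedral function $u_k\coloneqq r_k+\sum_{i=1}^m\lambda_is_k^i$ equals
$u_{\lambda,\eta}$ outside $B_k$, and
\[
  \nabla u_k=k\Big(\lambda\otimes\eta-\sum_{i=1}^m\lambda_i\otimes\eta_i\Big)
  \one_{B_k}.
\]
Under the hypothesis in \eqref{eq:key}, this gradient takes values in $L$, so
$u_k-u_{\lambda,\eta}\in\PA$. Ellipticity and Lemma~\ref{lem:subadditive} yield
\[
  f(\lambda,\eta)\le E(u_k)\le E(r_k)+\sum_{i=1}^mE(\lambda_is_k^i).
\]
Insert \eqref{eq:ramp} and \eqref{eq:saw}, and let $k\to\infty$.
\end{proof}

We call a function $\Phi$ on $\Mat$ \emph{$L$-invariant} if $\Phi(F+W)=\Phi(F)$
for all $F\in\Mat$ and $W\in L$. For $F\in\Mat$, set
\begin{equation}\label{eq:Phi}
  \Phi_f^L(F)\coloneqq\inf\Big\{\sum_{i=1}^mf(\lambda_i,\eta_i):
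  F-\sum_{i=1}^m\lambda_i\otimes\eta_i\in L\Big\},
\end{equation}
where the infimum runs over all finite families in $\R^n\times\Sph$. This
function is non-negative and $L$-invariant. It is finite because
$F=\sum_j(Fe_j)\otimes e_j$ for the standard basis $(e_j)_j$. Scaling the
$\lambda_i$ shows that it is positively $1$-homogeneous, and joining two
families shows that it is subadditive. Hence it is convex.

\begin{theorem}[Characterization of $L$-ellipticity]\label{theo:L}
For a density $f$ satisfying \eqref{eq:H} and a linear subspace $L\subset\Mat$,
the following are equivalent:
\begin{enumerate}
\item $f$ is $L$-elliptic;
\item $f(\lambda,\eta)=\Phi_f^L(\lambda\otimes\eta)$ on $\R^n\times\Sph$;
\item $f(\lambda,\eta)=\Phi(\lambda\otimes\eta)$ on $\R^n\times\Sph$ for some
convex, positively $1$-homogeneous and $L$-invariant
$\Phi\colon\Mat\to[0,\infty)$;
\item \eqref{eq:elliptic} holds for all $(\lambda,\eta)\in\R^n\times\Sph$ and
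all $\varphi\in\SBV(Q_\eta;\R^n)$ with zero trace and
$\int_{Q_\eta}\nabla\varphi\dd x\in L$.
\end{enumerate}
\end{theorem}

\begin{proof}
``(1) $\Rightarrow$ (2)''. Proposition~\ref{prop:key} states that
$f(\lambda,\eta)\le\Phi_f^L(\lambda\otimes\eta)$. For the opposite inequality,
use the single pair $(\lambda,\eta)$ in \eqref{eq:Phi}.

``(2) $\Rightarrow$ (3)''. Take $\Phi=\Phi_f^L$.

``(3) $\Rightarrow$ (4)''. Here $f$ is continuous. For
$u=u_{\lambda,\eta}+\varphi$, Lemmas~\ref{lem:Jensen} and~\ref{lem:GG} and the
$L$-invariance of $\Phi$ give
\[
  E(u)=\int_{J_u}\Phi([u]\otimes\nu_u)\dd\Hm
  \ge\Phi\Big(\lambda\otimes\eta-\int_{Q_\eta}\nabla\varphi\dd x\Big)
  =f(\lambda,\eta).
\]

``(4) $\Rightarrow$ (1)''. Every $\varphi\in\PA$ has zero trace, and its
gradient is integrable with values in $L$ almost everywhere. The integral of
the gradient therefore lies in $L$.
\end{proof}

\section{$\BV$- and $\BD$-ellipticity}\label{sec:BVBD}

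\begin{proof}[Proof of Theorem~\ref{theo:BV}]
For $L=\{0\}$, statement (1) of Theorem~\ref{theo:L} is $\BV$-ellipticity and
statement (3) is biconvexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:BD}]
For $L=\Skew$, statement (1) is $\BD$-ellipticity. The $L$-invariant functions
are those of the form $\Phi(F)=\Psi(\frac12(F+F^T))$ with $\Psi$ defined on
$\Sym$, and $\Phi$ is convex and positively $1$-homogeneous exactly when $\Psi$
is. So statement (3) is symmetric biconvexity.
\end{proof}

The versions of these theorems in \cite[Theorems~3.7 and~4.6]{EKM26} contain
some further assertions, involving the function
$\Phi_f\coloneqq\Phi_f^{\{0\}}$ from \cite{Sil17}. They follow as well.

\begin{remark}[Larger classes of test functions]
For $L=\{0\}$, statement (2) reads
$f(\lambda,\eta)=\Phi_f(\lambda\otimes\eta)$. By the equivalence of (1) and
(4), $\BV$-ellipticity is unchanged if one tests with all
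$\varphi\in\SBV(Q_\eta;\R^n)$ of zero trace such that $\nabla\varphi=0$, or
such that $\int_{Q_\eta}\nabla\varphi\dd x=0$.
\end{remark}

\begin{remark}[Symmetry]
Let $f$ satisfy \eqref{eq:H} and be $\BD$-elliptic, and let
$\lambda,\eta\in\Sph$. As $\lambda\odot\eta=\eta\odot\lambda$,
Theorem~\ref{theo:BD} gives $f(\lambda,\eta)=f(\eta,\lambda)$, which is
\cite[Proposition~4.4]{EKM26}. With $L=\Skew$, it follows that
\[
  f(\lambda,\eta)=\Phi_f^L(\lambda\odot\eta)\le\Phi_f(\lambda\odot\eta)
  \le\tfrac12f(\lambda,\eta)+\tfrac12f(\eta,\lambda)=f(\lambda,\eta).
\]
By homogeneity, $f(\lambda,\eta)=\Phi_f(\lambda\odot\eta)$ on all of
$\R^n\times\Sph$.
\end{remark}

A final example shows why it pays to work modulo $L$. The bound
$\Phi_f^L(\lambda\otimes\eta)\le f(\lambda,\eta)$ holds for every density. The
bound $\Phi_f(\lambda\odot\eta)\le f(\lambda,\eta)$ does not, and it is for
this bound that \cite{EKM26} needs the sliced prisms.

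\begin{example}
Let $n=2$ and $f(\lambda,\eta)=|(\lambda\otimes\eta)_{12}|$. The triangle
inequality and the decomposition $F=\sum_j(Fe_j)\otimes e_j$ give
$\Phi_f(F)=|F_{12}|$. Hence
\[
  \Phi_f(e_2\odot e_1)=\tfrac12>0=f(e_2,e_1).
\]
For $L=\R^{2\times2}_{\mathrm{skew}}$, on the other hand, $\Phi_f^L$ vanishes
identically, because the entry $F_{12}$ can be removed by adding a
skew-symmetric matrix. By Theorem~\ref{theo:L}, this density is $\BV$-elliptic
but not $\BD$-elliptic.
\end{example}

\end{document}
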